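\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}

\begin{document}

\title[Regularity of roots of flat functions]{A short proof of the regularity of roots of flat non-negative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray and Schmidt-Hieber proved that for $0<\alpha\leq 1$, the map $f\mapsto f^\alpha$ sends their flat H\"older class $\mF^\beta$ into $\mF^{\alpha\beta}$, with a bound on the norm. We give a short, self-contained proof, in which the root is taken of a Taylor polynomial of $f$ and expanded by the binomial series. No formula for the derivatives of $f^\alpha$ is needed, and the resulting constant depends only on the product $\alpha\beta$.
\end{abstract}

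\maketitle

\section{Introduction}

This note concerns the smoothness that is lost when a non-negative function $f$ on $[0,1]$ is raised to a power $\alpha\in(0,1]$. The example $f(x)=x^\beta$ suggests that H\"older regularity $\beta$ should become H\"older regularity $\alpha\beta$, but this fails without further assumptions.

Glaeser \cite{Glaeser} showed that $\sqrt f$ is continuously differentiable if $f$ is twice continuously differentiable and vanishes together with its first two derivatives at each of its zeros. More smoothness of $f$ does not improve on this: Bony et al.\ \cite{BBCP} exhibit infinitely differentiable $f\geq 0$ with no square root of H\"older index above one, even if the root may change sign. Higher regularity of such signed roots is obtained in \cite{BBCP,BCP} from vanishing conditions at the local minima of $f$.

Ray and Schmidt-Hieber \cite{RSH} instead require $|f^{(j)}|$ to be bounded by a multiple of $f^{1-j/\beta}$ for $1\leq j<\beta$. This leads to the class $\mF^\beta$, whose definition is recalled in Section \ref{sec.classes}. Their main theorem is the following statement, with a constant $C(\alpha,\beta)$.

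\begin{thm}\label{thm.main}
Let $0<\alpha\leq 1$ and $\beta>0$. If $f\in\mF^\beta$, then $f^\alpha\in\mF^{\alpha\beta}$ and
\begin{align*}
\|f^\alpha\|_{C^{\alpha\beta}}\leq \|f^\alpha\|_{\mF^{\alpha\beta}}\leq C\,\|f\|_{\mF^\beta}^\alpha,
\end{align*}
where $C$ depends only on the product $\alpha\beta$.
\end{thm}

The proof in \cite{RSH} first shows that $f$ is comparable to $f(x)$ within a distance of order $f(x)^{1/\beta}$ from $x$. It then expands the derivatives of $f^\alpha$ by Fa\`a di Bruno's formula, proves a weighted H\"older estimate for each of the resulting products, one factor at a time, and ends with two interpolation arguments. Jiang \cite[Theorem 1.1]{Jiang} extends the theorem to several variables along the same lines, using the multivariate Fa\`a di Bruno formula. These are the only earlier proofs known to us.

Our starting point is that the Taylor polynomial $T_x$ of $f$ at $x$ approximates $f(y)$ to order $|y-x|^\beta$. Since $s\mapsto|s|^\alpha$ is $\alpha$-H\"older, $|T_x(y)|^\alpha$ approximates $f(y)^\alpha$ to order $|y-x|^{\alpha\beta}$, which is exactly the accuracy required. Flatness makes $T_x$ a rescaled copy of a polynomial close to $1$, and the root of such a polynomial is given by the binomial series. Truncating this series and applying the converse of Taylor's theorem finishes the proof. There are no products of derivatives to estimate and no interpolation step, and $f(x)$ is never compared with $f(y)$. Integer values of $\beta$ or $\alpha\beta$ need no separate treatment, and the existence of the derivatives of $f^\alpha$ at the zeros of $f$ comes out of the same argument.

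The individual tools are not new. The scale $f(x)^{1/\beta}$ and the bound on the Taylor coefficients at this scale come from the proof of Lemma 1 in \cite{RSH}; see also Lemma 3.1 in \cite{Jiang}. The H\"older continuity of $s\mapsto s^\alpha$ is used in \cite{RSH} to replace $f$ by $f+\eta$, with $\eta$ a constant, when bounding wavelet coefficients. The converse of Taylor's theorem is classical, see Whitney \cite{Whitney}, Campanato \cite{Campanato} and Johanis \cite{Johanis}, and we include the short proof of the version that we need.

\section{Flat H\"older classes}
\label{sec.classes}

\subsection{Definitions}

We keep the conventions of \cite{RSH}. In particular, $\lfloor\beta\rfloor$ stands for the integer $n$ with $n<\beta\leq n+1$. Derivatives at $0$ and $1$ are one-sided. An $n$ times differentiable function $f:[0,1]\to\R$ belongs to $C^\beta$ if
\begin{align*}
\|f\|_{C^\beta}=\|f\|_\infty+\|f^{(n)}\|_\infty+|f|_{C^\beta}<\infty,
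\quad\text{where}\quad
|f|_{C^\beta}=\sup_{x\neq y}\frac{|f^{(n)}(x)-f^{(n)}(y)|}{|x-y|^{\beta-n}}.
\end{align*}
The class $\mF^\beta$ consists of the non-negative $f\in C^\beta$ for which there is a finite $\kappa\geq0$ with
\begin{align}
|f^{(j)}(x)|^\beta\leq\kappa^j f(x)^{\beta-j}\qquad\text{for all } x\in[0,1] \text{ and } 1\leq j<\beta.
\label{eq.flat}
\end{align}
The least such $\kappa$ is written $|f|_{\mF^\beta}$; it is zero when $\beta\leq1$. Finally, $\|f\|_{\mF^\beta}=\|f\|_{C^\beta}+|f|_{\mF^\beta}$. This quantity is positively homogeneous: $\|\lambda f\|_{\mF^\beta}=\lambda\|f\|_{\mF^\beta}$ for $\lambda>0$.

\subsection{Two basic inequalities}

For $f\in C^\beta$ and $x,y\in[0,1]$,
\begin{align}
|f(y)-T_x(y)|\leq|f|_{C^\beta}|y-x|^\beta,
\quad\text{where}\quad
T_x(y)=\sum_{0\leq j<\beta}\frac{f^{(j)}(x)}{j!}(y-x)^j.
\label{eq.taylor}
\end{align}
For $n=0$ this is the definition of $|f|_{C^\beta}$. For $n\geq1$ it follows from the Lagrange form of the remainder, which gives $f(y)-T_x(y)=(f^{(n)}(\xi)-f^{(n)}(x))(y-x)^n/n!$ for some $\xi$ between $x$ and $y$.

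For $0<\alpha\leq1$, the function $s\mapsto s^\alpha$ is increasing and subadditive on $[0,\infty)$, so that
\begin{align}
\big||a|^\alpha-|b|^\alpha\big|\leq|a-b|^\alpha\qquad\text{for all } a,b\in\R.
\label{eq.power}
\end{align}

\section{Proof of Theorem \ref{thm.main}}
\label{sec.proof}

From now on, $\gamma=\alpha\beta$ and $\ell=\lfloor\gamma\rfloor$. We begin with the root of a polynomial whose non-constant coefficients are small.

\begin{lem}\label{lem.poly}
Let $p(t)=1+\sum_{1\leq j<\beta}a_jt^j$ with real coefficients satisfying $\sum_j|a_j|\leq1/2$. There is a polynomial $q(t)=\sum_{0\leq k<\gamma}c_kt^k$ with $\sum_k|c_k|\leq2$ such that
\begin{align*}
\big||p(t)|^\alpha-q(t)\big|\leq4|t|^\gamma\qquad\text{for all } t\in\R.
\end{align*}
\end{lem}

\begin{proof}
For $|t|\leq1$ we have $|p(t)-1|\leq1/2$. Since $|\binom{\alpha}{m}|\leq1$, multiplying out the binomial series gives an absolutely convergent expansion
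\begin{align*}
|p(t)|^\alpha=\sum_{m\geq0}\binom{\alpha}{m}\Big(\sum_j a_jt^j\Big)^m=\sum_{k\geq0}c_kt^k,
\qquad
\sum_{k\geq0}|c_k|\leq\sum_{m\geq0}\Big(\sum_j|a_j|\Big)^m\leq2.
\end{align*}
Let $q$ consist of the terms with $k<\gamma$. If $|t|\leq1$, the omitted terms contribute at most $2|t|^\gamma$. If $|t|>1$, then $|p(t)|^\alpha\leq(2|t|^\beta)^\alpha\leq2|t|^\gamma$ and $|q(t)|\leq2|t|^\gamma$.
\end{proof}

The second lemma is the converse of \eqref{eq.taylor}. It is proved in the standard way, by comparing the polynomials attached to two points (cf.\ \cite[Section 4.2]{DV}).

\begin{lem}\label{lem.converse}
Let $g:[0,1]\to\R$ and $M\geq0$. Suppose that for each $x\in[0,1]$ there is a polynomial $P_x$ of degree at most $\ell$ with
\begin{align}
|g(y)-P_x(y)|\leq M|y-x|^\gamma\qquad\text{for all } y\in[0,1].
\label{eq.approx}
\end{align}
Then $g$ is $\ell$ times differentiable, $g^{(k)}(x)=P_x^{(k)}(x)$ for $0\leq k\leq\ell$, and $|g|_{C^\gamma}\leq AM$ with $A$ depending only on $\ell$.
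\end{lem}

\begin{proof}
Put $g_k(x)=P_x^{(k)}(x)$, so that $g_0=g$. For $x\neq y$, the polynomial $R(t)=(P_x-P_y)(y+t(x-y))$ satisfies $|R|\leq2M|y-x|^\gamma$ on $[0,1]$ by \eqref{eq.approx}. All norms on the polynomials of degree at most $\ell$ are equivalent, so $|R^{(k)}(0)|\leq AM|y-x|^\gamma$ for some $A=A(\ell)$. In other words,
\begin{align}
|g_k(y)-P_x^{(k)}(y)|\leq AM|y-x|^{\gamma-k},\qquad 0\leq k\leq\ell.
\label{eq.compare}
\end{align}
If $k<\ell$, then $\gamma-k>1$, so $g_k-P_x^{(k)}$ has derivative zero at $x$, that is, $g_k'(x)=g_{k+1}(x)$. Hence $g^{(k)}=g_k$ for all $k\leq\ell$. As $P_x^{(\ell)}$ is the constant $g_\ell(x)$, the case $k=\ell$ of \eqref{eq.compare} says that $|g|_{C^\gamma}\leq AM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The first inequality holds by definition. For the second, the case $f\equiv0$ is trivial, and by homogeneity we can take $\|f\|_{\mF^\beta}=1$. Then $f\leq1$, $|f|_{C^\beta}\leq1$ and $|f^{(j)}|\leq f^{1-j/\beta}$ for $1\leq j<\beta$. We fix $x\in[0,1]$ and verify \eqref{eq.approx} for $g=f^\alpha$ and $M=1+4\cdot3^\gamma$. By \eqref{eq.power} and \eqref{eq.taylor},
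\begin{align}
\big|g(y)-|T_x(y)|^\alpha\big|\leq|f(y)-T_x(y)|^\alpha\leq|y-x|^\gamma\qquad\text{for all } y\in[0,1].
\label{eq.reduce}
\end{align}

If $f(x)=0$, flatness forces $T_x=0$, and we take $P_x=0$. Otherwise, let $r=\frac13f(x)^{1/\beta}=\frac13g(x)^{1/\gamma}$ and $p(t)=T_x(x+rt)/f(x)$. Then $p(0)=1$, and the other coefficients of $p$ satisfy
\begin{align*}
|a_j|=\frac{|f^{(j)}(x)|\,r^j}{j!\,f(x)}\leq3^{-j},\qquad\text{whence}\qquad\sum_j|a_j|\leq\frac12.
\end{align*}
With $q$ from Lemma \ref{lem.poly}, set $P_x(y)=g(x)\,q((y-x)/r)$. That lemma gives
\begin{align*}
\big||T_x(y)|^\alpha-P_x(y)\big|\leq4g(x)\Big|\frac{y-x}{r}\Big|^\gamma=4\cdot3^\gamma|y-x|^\gamma,
\end{align*}
and adding \eqref{eq.reduce} proves \eqref{eq.approx}.

By Lemma \ref{lem.converse}, $g$ is $\ell$ times differentiable, $|g|_{C^\gamma}\leq AM$ and $g^{(k)}(x)=P_x^{(k)}(x)$. The last quantity is zero if $f(x)=0$ and equals $k!\,c_k\,g(x)r^{-k}$ otherwise. In both cases, with $B=2\cdot3^\ell\,\ell!$,
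\begin{align*}
|g^{(k)}(x)|\leq B\,g(x)^{1-k/\gamma},\qquad 0\leq k\leq\ell.
\end{align*}
Since $g\leq1\leq B$, this yields $\|g^{(\ell)}\|_\infty\leq B$ and, by \eqref{eq.flat}, $|g|_{\mF^\gamma}\leq B^\gamma$. Therefore $\|g\|_{\mF^\gamma}\leq1+B+AM+B^\gamma$, and the right-hand side depends only on $\gamma$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBCP}
\textsc{Bony, J.-M., Broglia, F., Colombini, F., and Pernazza, L.}
Nonnegative functions as squares or sums of squares.
\emph{J. Funct. Anal. 232} (2006), 137--147.

\bibitem{BCP}
\textsc{Bony, J.-M., Colombini, F., and Pernazza, L.}
On square roots of class $C^m$ of nonnegative functions of one variable.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9} (2010), 635--644.

\bibitem{Campanato}
\textsc{Campanato, S.}
Propriet\`a di una famiglia di spazi funzionali.
\emph{Ann. Scuola Norm. Sup. Pisa (3) 18} (1964), 137--160.

\bibitem{DV}
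\textsc{Dipierro, S., and Valdinoci, E.}
Elliptic partial differential equations from an elementary viewpoint.
arXiv:2101.07941.

\bibitem{Glaeser}
\textsc{Glaeser, G.}
Racine carr\'ee d'une fonction diff\'erentiable.
\emph{Ann. Inst. Fourier (Grenoble) 13}, 2 (1963), 203--210.

\bibitem{Jiang}
\textsc{Jiang, F.}
Roots, trace, and extendability of flat nonnegative smooth functions.
arXiv:2306.16183.

\bibitem{Johanis}
\textsc{Johanis, M.}
A quantitative version of the converse Taylor theorem: $C^{k,\omega}$-smoothness.
\emph{Colloq. Math. 136} (2014), 57--64.

\bibitem{RSH}
\textsc{Ray, K., and Schmidt-Hieber, J.}
A regularity class for the roots of nonnegative functions.
\emph{Ann. Mat. Pura Appl. (4) 196} (2017), 2091--2103. arXiv:1510.09054.

\bibitem{Whitney}
\textsc{Whitney, H.}
Derivatives, difference quotients, and Taylor's formula.
\emph{Bull. Amer. Math. Soc. 40} (1934), 89--94.

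\end{thebibliography}

\end{document}
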